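\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\mm{{\mathfrak m}}
\def\del{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\begin{document}

\title{Spanning by Translates of Powers of a Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 41A30, 41A63; Secondary: 13N10, 14J70}

\begin{abstract}
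We prove that the translates of the powers of a real polynomial span all
polynomials if and only if they span a dense space of continuous functions,
and that this happens exactly when the bordered Hessian determinant of the
polynomial is not identically zero. This solves a problem of Pinkus and
Wajnryb in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a nonconstant real polynomial in $x_1,\dots,x_n$, let
$\NN=\{0,1,2,\dots\}$, and put
\[
\cP_g=\Span\{\,g(x-b)^k : b\in\RR^n,\ k\in\NN\,\}.
\]
Give $C(\RR^n)$ the topology of uniform convergence on compact sets. The
closure of $\cP_g$ is then the closed span of the functions $\phi(g(x-b))$
with $\phi\in C(\RR)$. These are the radial functions with arbitrary centers
when $g=|x|^2$, and they are ridge functions when $g$ is linear.

Pinkus and Wajnryb \cite{PW1,PW2} asked for which $g$ the space $\cP_g$
contains every polynomial, and for which $g$ it is dense. For either property,
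the translates of $g$ must separate points, which means that the partial
derivatives of $g$ are linearly independent. They proved that this condition
is sufficient for $n=2$ \cite{PW1} and for $n=3$ \cite[\S3]{PW2}, and that it
is not sufficient for $n\geq 4$. The general problem is left open in
\cite[\S4]{PW2}, and we know of no later solution.

Here we answer both questions for all $n$. By Corollary~\ref{coro:single},
the space $\cP_g$ is dense if and only if it contains every polynomial, and
this holds if and only if the partial derivatives of $g$ satisfy no nonzero
\emph{homogeneous} polynomial relation. The last condition says that the
\emph{bordered Hessian}
\begin{equation}\label{eqn:bordered}
B_g=\begin{bmatrix} 0 & (\nabla g)^T\\ \nabla g & \Hess g\end{bmatrix}
\end{equation}
has a determinant that is not identically zero. The criterion extends to
arbitrary families of polynomials (Corollary~\ref{coro:family}); for families
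of linear forms it is the theorem of Vostrecov and Kreines on ridge functions
\cite{VK,LP}. Our main result, Theorem~\ref{thm:span}, also locates $\cP_g$
when the criterion fails. If the cone over the gradients of $g$ has dimension
$r$, then $\cP_g$ contains all powers of the linear forms $\nabla g(a)\cdot x$,
and it lies in the span of the products of these powers with polynomials of
degree less than $r/2$.

The problem is tied to a classical one. Hesse claimed that a form with
vanishing Hessian determinant is annihilated by a nonzero constant vector
field. Gordan and Noether \cite{GN} showed that this is true in at most four
variables and false in five or more. Corollary~\ref{coro:hesse} gives a version
of the claim that holds in any number of variables: the Hessian determinant of
a form of degree at least two vanishes exactly when one nonzero operator with
constant coefficients annihilates all of its powers.

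Two examples show what is involved. Write $\del_i=\del/\del x_i$ and consider
\[
g=x_1x_4^2+x_2x_4+x_3 .
\]
The partial derivatives of $g$ are linearly independent, but they satisfy
$(\del_1g)(\del_3g)=(\del_2g)^2$. Since $g$ is linear in $x_1,x_2,x_3$, it
follows that $\del_1\del_3-\del_2^2$ annihilates every power of $g$. Thus
$\cP_g$ is not dense. Theorem~\ref{thm:span} shows that $\cP_g$ consists of all
polynomial solutions of this operator.

It is elementary that an operator annihilating all powers of $g$ produces a
homogeneous relation among the $\del_ig$. We claim no novelty for this
direction, or for the resulting link with Hesse's problem; compare \cite{PW2}.
The difficulty lies in the converse.

\medskip
\noindent{\bf Question:} Does every homogeneous relation among the partial
derivatives of $g$ give rise to an operator that annihilates all powers of $g$?
\medskip

This cannot be decided by differentiating the relation. Let
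$\rho=(x_1^2+x_2^2)^{1/2}$ and $\gamma=x_3-\rho$. Then
$(\del_1\gamma)^2+(\del_2\gamma)^2=(\del_3\gamma)^2$, and the corresponding
operator $\Box=\del_1^2+\del_2^2-\del_3^2$ satisfies
\[
\Box\,(\rho^{-a}e^{t\gamma})
=\big((2a-1)\,t\,\rho^{-a-1}+a^2\rho^{-a-2}\big)e^{t\gamma}.
\]
The coefficient of $t^M$ in $e^{-t\gamma}\,\Box^Me^{t\gamma}$ is therefore
$\rho^{-M}\prod_{a=0}^{M-1}(2a-1)\neq0$, so no power of $\Box$ annihilates all
powers of $\gamma$. For polynomials, on the other hand, the answer is yes. By
Theorem~\ref{thm:annihilator}, the $\lceil r/2\rceil$-th power of any
homogeneous relation is such an operator, whatever the degree of $g$.

The article is organized as follows. In Section~\ref{sec:cones} we study the
cone over the gradients, using the method of Gordan and Noether. In
Section~\ref{sec:ann} we construct annihilators. Their existence comes from
reduction modulo a prime, in the spirit of the theory of $p$-supports
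\cite{Kontsevich,Bitoun}, and the bound on the exponent comes from an $L^2$
argument of the kind used in \cite{AH}. In Section~\ref{sec:span} we combine
this with a count of dimensions and prove the spanning and density theorems.

\section{Gradient Cones}
\label{sec:cones}

Let $R=\CC[x_1,\dots,x_n]$ and $S=\CC[\xi_1,\dots,\xi_n]$. A \emph{form} is a
homogeneous polynomial. Throughout, $g\in R$ is nonconstant, and it is real
only when we say so. From now on spans are taken over $\CC$. For real $g$ this
replaces $\cP_g$ by its complexification, which affects neither of our
questions.

\begin{definition}
The \emph{gradient cone} $Z_g\subseteq\CC^n$ is the Zariski closure of
\[
\{\,t\nabla g(a): t\in\CC,\ a\in\CC^n\,\}.
\]
We write $I_g\subseteq S$ for its ideal, and $r=\dim Z_g\geq1$.
\end{definition}

The ideal $I_g$ is homogeneous and prime, and a form $q$ belongs to it if and
only if $q(\nabla g)=0$. Our first lemma says that no new relations appear if
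their coefficients are allowed to depend on $g$. The first paragraph of the
proof is the argument of Gordan and Noether \cite{GN}.

\begin{lemma}
\label{lemma:GN}
Let $Q=\sum_e z^eq_e(\xi)\in S[z]$. If $Q(g,t\nabla g)=0$ in $R[t]$, then
$q_e\in I_g$ for all $e$.
\end{lemma}

\begin{proof}
Write $x_0$ for $t$, and let $G=x_0\,g$. The gradient of $G$ with respect to
$X=(x_0,\dots,x_n)$ is $(g,x_0\nabla g)$, so $Q(\nabla G)=0$. Put
\[
h_0=\frac{\del Q}{\del z}(\nabla G),\qquad
h_i=\frac{\del Q}{\del \xi_i}(\nabla G)\quad(1\leq i\leq n),\qquad
\delta=\sum_{i=0}^n h_i\del_i .
\]
Differentiating $Q(\nabla G)=0$ with respect to $x_j$ gives
$\delta(\del_jG)=0$ for $0\leq j\leq n$. Each $h_i$ is a polynomial in the
$\del_jG$, so $\delta h_i=0$. Consequently
$\delta^m=\sum h_{i_1}\cdots h_{i_m}\del_{i_1}\cdots\del_{i_m}$, and Taylor's
formula reads
\[
F(X+sh)=\sum_{m\geq0}\frac{s^m}{m!}\,\delta^mF
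\]
for every polynomial $F$.

Choose $j\geq1$ with $\del_jg\neq0$, and take $F=\del_jG$. We obtain
\[
(x_0+sh_0)\cdot(\del_jg)(x_1+sh_1,\dots,x_n+sh_n)=x_0\,\del_jg .
\]
The right side is nonzero and has degree zero in $s$, so both factors on the
left have degree zero in $s$. Hence $h_0=0$, that is, $\del Q/\del z$ also
satisfies the hypothesis of the lemma. By induction on the degree in $z$, we
have $q_e\in I_g$ for all $e\geq1$. The hypothesis then gives $q_0\in I_g$.
\end{proof}

\begin{proposition}
\label{prop:bordered}
The matrix $B_g$ of \eqref{eqn:bordered} has rank $r+1$ over $\CC(x)$. In
particular, $I_g=0$ if and only if $\det B_g\neq0$ in $R$. If $g$ is a form of
degree $d\geq2$, then $I_g=0$ if and only if $\det\Hess g\neq0$.
\end{proposition}

\begin{proof}
Let $G=x_0g$ as above. By Lemma~\ref{lemma:GN}, the Zariski closure of the
image of $\nabla G$ is $\CC\times Z_g$, so $\Hess G$ has generic rank $r+1$.
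Multiplying the first row of $\Hess G$ by $x_0$, and then dividing the last $n$
columns by $x_0$, produces $B_g$. For a form, the Euler identities
$(\Hess g)\,x=(d-1)\nabla g$ and $x\cdot\nabla g=d\,g$ give
$\det B_g=-\frac{d}{d-1}\,g\det\Hess g$.
\end{proof}

We will also need to know that a single level set of $g$ detects the whole
gradient cone.

\begin{lemma}
\label{lemma:level}
There is $c\in\CC$ such that $g-c$ does not divide $q(\nabla g)$ for any form
$q\notin I_g$.
\end{lemma}

\begin{proof}
Fix a monomial order, and let $\mu$ run over the monomials that are not
divisible by the leading monomial of $g$. Every monomial is the leading
monomial of exactly one product $g^e\mu$. Hence $R$ is a free $\CC[g]$-module
with the $\mu$ as a basis.

Fix a degree $j$, and let $q_1,\dots,q_s$ be forms of degree $j$ whose classes
are a basis of $(S/I_g)_j$. Suppose that $\sum_i p_i(g)\,q_i(\nabla g)=0$ with
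$p_i\in\CC[z]$. Applying Lemma~\ref{lemma:GN} to $Q=\sum_ip_i(z)q_i(\xi)$, we
see that all $p_i$ are zero. Thus the $q_i(\nabla g)$ are linearly independent
over $\CC[g]$, and the matrix of their coordinates in the basis $\{\mu\}$ has a
nonzero $s\times s$ minor $\Delta_j(g)$. If $\Delta_j(c)\neq0$, their classes
in $R/(g-c)R$ are linearly independent over $\CC$. The polynomials $\Delta_j$
have only countably many roots in all, and any other $c$ has the required
property.
\end{proof}

\section{Annihilators of Powers}
\label{sec:ann}

For $q\in S$, let $q(\del)$ be the operator obtained by substituting $\del_i$
for $\xi_i$. Suppose that $\deg q\leq m$, and let $q_m$ be the homogeneous
component of $q$ of degree $m$. By the chain rule, there are
$a_0,\dots,a_m\in R$, independent of $\phi$, such that
\begin{equation}
\label{eqn:chain}
q(\del)\,\phi(g)=\sum_{j=0}^m a_j\,\phi^{(j)}(g),\qquad a_m=q_m(\nabla g).
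\end{equation}
Here $\phi$ is any entire function or, if $g$ is real, any smooth function on
$\RR$.

\begin{lemma}
\label{lemma:chain}
The following are equivalent.
\begin{enumerate}
\item $q(\del)g^k=0$ for all $k\in\NN$.
\item $q(\del)e^{tg}=0$ for all $t\in\RR$.
\item All the coefficients $a_j$ in \eqref{eqn:chain} are zero.
\end{enumerate}
If $g$ is real, they are also equivalent to the vanishing of $q(\del)\phi(g)$
for all $\phi\in C_c^\infty(\RR)$.
\end{lemma}

\begin{proof}
Condition (3) implies all the others. Since
$e^{-tg}q(\del)e^{tg}=\sum_ja_jt^j$, condition (2) implies (3). For the two
remaining implications, fix a point $x$. The numbers $\phi^{(j)}(g(x))$,
$0\leq j\leq m$, can be prescribed arbitrarily with $\phi$ a polynomial, and
also with $\phi\in C_c^\infty(\RR)$ if $g$ and $x$ are real.
\end{proof}

We use three standard results.

\begin{enumerate}
\item[(A)] \emph{Generic freeness} \cite[Theorem 14.4]{Eisenbud}. Let $B$ be a
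Noetherian domain, and let $M$ be a finitely generated module over a finitely
generated commutative $B$-algebra. Then $M[b^{-1}]$ is free over $B[b^{-1}]$
for some nonzero $b\in B$.
\item[(B)] \emph{Jacobson's formula} (see \cite{Katz}). If $\del$ is a
derivation of a commutative ring of prime characteristic $p$, and $a$ is an
element of the ring, then $(\del+a)^p=\del^p+a^p+\del^{p-1}(a)$ as operators.
\item[(C)] \emph{Volumes of tubes} \cite{Wongkew}. If $Y\subseteq\RR^n$ is a
real algebraic set of dimension at most $r$, then the points of a fixed ball
that lie within distance $\eps$ of $Y$ form a set of volume $O(\eps^{n-r})$ as
$\eps\to0$.
\end{enumerate}

The computation in characteristic $p$ in the next proof is the familiar one for
the $p$-curvature of the connection $d+t\,dg$; see \cite[\S2.5]{Kontsevich}.

\begin{proposition}
\label{prop:nilpotent}
For every form $q\in I_g$ there is $M\geq1$ such that $q(\del)^Mg^k=0$ for all
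$k\in\NN$.
\end{proposition}

\begin{proof}
We may assume that $q\neq0$. Let $\Lambda\subseteq\CC$ be the ring generated by
the coefficients of $g$ and $q$. Put $B=\Lambda[t]$ and $E=B[x_1,\dots,x_n]$.
The $B$-linear operators
\[
D_i=\del_i+t\,(\del_ig)
\]
on $E$ commute, so $E$ is a $B[\xi]$-module with $\xi_i$ acting as $D_i$. Since
$q(D)^M1=e^{-tg}q(\del)^Me^{tg}$, Lemma~\ref{lemma:chain} reduces us to showing
that $q(D)^M1=0$ for some $M$.

Let $E_j$ be the $B[\xi]$-submodule of $E$ generated by the monomials in $x$ of
degree at most $j$, and let $E_{-1}=0$. These submodules exhaust $E$. For
$u\in B[\xi]$ we have
\[
u(D)\,x_i-x_i\,u(D)=\frac{\del u}{\del\xi_i}(D).
\]
It follows that $x_iE_j\subseteq E_{j+1}$, and that the induced maps on
$\gr E=\bigoplus_jE_j/E_{j-1}$ are $B[\xi]$-linear. So $\gr E$ is a module over
a commutative polynomial ring $B[\xi,X_1,\dots,X_n]$, with $X_i$ induced by
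$x_i$, and it is generated by the class of $1$. By (A), there is a nonzero
$b\in B$ such that $(\gr E)[q^{-1},b^{-1}]$ is free over $B[b^{-1}]$.

Let $L=E[q^{-1},b^{-1}]$, where we localize $E$ as a $B[\xi]$-module.
Localization is exact, so $L$ has an exhaustive filtration with associated
graded module $(\gr E)[q^{-1},b^{-1}]$. The graded pieces are direct summands
of a free $B[b^{-1}]$-module, and hence are projective. The filtration
therefore splits over $B[b^{-1}]$, and $L$ is a free $B[b^{-1}]$-module.

Choose a maximal ideal of $B[b^{-1}]$. This ring is finitely generated over
$\ZZ$, so the residue field $\kappa$ is finite. Let $p$ be its characteristic.
On $\kappa[x]$ we have $\del_i^p=0$, and (B) gives
\[
D_i^p=(t\,\del_ig)^p+t\,\del_i^p(g)=(t\,\del_ig)^p .
\]
Write $q=\sum_\alpha c_\alpha\xi^\alpha$. Since the $D_i$ commute,
\[
q(D)^p=\sum_\alpha c_\alpha^p\,D^{p\alpha}
=\sum_\alpha c_\alpha^p\,(t\nabla g)^{p\alpha}=q(t\nabla g)^p=0
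\]
on $\kappa[x]$. Thus $L\otimes_{B[b^{-1}]}\kappa$, which is the localization of
the $\kappa[\xi]$-module $\kappa[x]$ at $q$, is zero. As $L$ is free, $L=0$.
This means that $b^e\,q(D)^M1=0$ in $E$ for some $e$ and $M$, and we may cancel
$b^e$ because $E$ is a domain.
\end{proof}

This proof gives no control over $M$. We obtain a bound from the fact that a
bounded function cannot have a very singular Fourier transform.

\begin{definition}
For a Zariski closed cone $Z\subseteq\CC^n$ and an integer $N\geq1$, let
$I^{(N)}(Z)\subseteq S$ be the ideal of polynomials whose partial derivatives
of all orders less than $N$ vanish on $Z$.
\end{definition}

This ideal is homogeneous, and $I^{(N)}(Z_g)$ contains $I_g^N$.

\begin{theorem}
\label{thm:annihilator}
Let $N\geq r/2$ be an integer. If $q\in I^{(N)}(Z_g)$, then $q(\del)g^k=0$ for
all $k\in\NN$.
\end{theorem}

\begin{proof}
We may assume that $q$ is a form. Suppose first that $g$ is real. Take
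$\phi\in C_c^\infty(\RR)$ and let $u=\phi(g)$, a bounded smooth function on
$\RR^n$. By Proposition~\ref{prop:nilpotent} and Lemma~\ref{lemma:chain}, every
form in $I_g$ has a power that annihilates $u$. Hence the tempered distribution
$\widehat u$ is supported on $Y=Z_g\cap\RR^n$, a real algebraic set of
dimension at most $r$.

Let $\chi$ be a smooth function with integral $1$ supported in the unit ball,
and put $\chi_\eps(\xi)=\eps^{-n}\chi(\xi/\eps)$. The function
$v_\eps=\widehat u*\chi_\eps$ is supported in the set $Y_\eps$ of points within
distance $\eps$ of $Y$, and $v_\eps\to\widehat u$ as distributions when
$\eps\to0$. Moreover, $v_\eps$ is the Fourier transform of $u(x)w(\eps x)$ for
a fixed Schwartz function $w$. By Plancherel's theorem,
\[
\|v_\eps\|_{L^2}^2=C\,\eps^{-n}\int_{\RR^n}|u(y/\eps)|^2\,|w(y)|^2\,dy .
\]
If the top degree form of $g$ does not vanish at $y$, then
$|g(y/\eps)|\to\infty$, so $u(y/\eps)=0$ for small $\eps$. Dominated
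convergence gives $\|v_\eps\|_{L^2}=o(\eps^{-n/2})$.

Now fix $\eta\in C_c^\infty(\RR^n)$. By Taylor's formula, $q\eta=O(\eps^N)$ on
$Y_\eps$. Together with (C), this shows that
$\|q\eta\|_{L^2(Y_\eps)}=O(\eps^{N+(n-r)/2})$. Therefore
\[
\Big|\int v_\eps\,q\,\eta\,d\xi\Big|
\leq\|v_\eps\|_{L^2}\,\|q\eta\|_{L^2(Y_\eps)}=o(\eps^{N-r/2}),
\]
which tends to zero. We conclude that $q\,\widehat u=0$. As $q$ is a form, this
says that $q(\del)\phi(g)=0$. Since $\phi$ was arbitrary,
Lemma~\ref{lemma:chain} finishes the real case.

For complex $g$, regard $f=g+\overline g$ as a nonconstant real polynomial on
$\CC^n=\RR^{2n}$. Use the Wirtinger derivatives $(\del,\overline\del)$ as
coordinates for gradients. The gradient of $f$ is then
$(\nabla g,\overline{\nabla g})$, so $Z_f$ is contained in the product of $Z_g$
with its complex conjugate, and $\dim Z_f\leq2r$. Let $\overline q$ be obtained
from $q$ by conjugating the coefficients. The form $q(\xi)\overline q(\xi')$
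lies in $I^{(2N)}(Z_f)$, and $2N\geq\frac12\dim Z_f$. By the real case,
\[
0=q(\del)\,\overline q(\overline\del)\,e^{tf}=|q(\del)e^{tg}|^2
\qquad(t\in\RR),
\]
and Lemma~\ref{lemma:chain} applies again.
\end{proof}

\begin{corollary}
\label{coro:hesse}
Let $g\in R$ be a form of degree at least two. Then $\det\Hess g=0$ if and only
if there is a nonzero $q\in S$ with $q(\del)g^k=0$ for all $k\in\NN$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bordered}, the determinant vanishes exactly when
$I_g\neq0$. In that case Theorem~\ref{thm:annihilator} provides $q$.
Conversely, the top degree form of such a $q$ lies in $I_g$, by
\eqref{eqn:chain} and Lemma~\ref{lemma:chain}.
\end{proof}

\section{Spans of Translates}
\label{sec:span}

Expanding $g(x-b)^k$ in powers of $b$, we see that
\begin{equation}
\label{eqn:derivatives}
\cP_g=\Span\{\,\del^\alpha(g^k):\alpha\in\NN^n,\ k\in\NN\,\}.
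\end{equation}
Linear functionals that vanish on this space correspond to operators of
possibly infinite order, so we have to work with power series. Let
$\widehat S=\CC[[\xi_1,\dots,\xi_n]]$, with maximal ideal $\mm$. The pairing
\[
\langle q,f\rangle=(q(\del)f)(0)
\]
identifies $\widehat S$ with the space of all linear functionals on $R$. In
particular, subspaces $V,W\subseteq R$ satisfy $V\subseteq W$ if and only if
$W^\perp\subseteq V^\perp$. If $V$ is closed under differentiation, then
$V^\perp$ is an ideal. The space $R_{\leq j}$ of polynomials of degree at most
$j$ has $R_{\leq j}^\perp=\mm^{j+1}$, and so
\begin{equation}
\label{eqn:hilbert}
\dim_\CC(V\cap R_{\leq j})=\dim_\CC\widehat S/(V^\perp+\mm^{j+1}).
\end{equation}

\begin{definition}
For a Zariski closed cone $Z\subseteq\CC^n$ and an integer $N\geq1$, let
\[
\cR_N(Z)=\Span\{\,x^\alpha(\zeta\cdot x)^j:
\zeta\in Z,\ j\in\NN,\ |\alpha|<N\,\}.
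\]
Thus $\cR_1(Z)$ is the span of the ridge polynomials with directions in $Z$.
\end{definition}

Denote by $q_e$ the homogeneous component of degree $e$ of a series $q$. Then
\begin{equation}
\label{eqn:ridge}
\langle q,\,x^\alpha(\zeta\cdot x)^j\rangle
=j!\,\frac{\del^{|\alpha|}q_{j+|\alpha|}}{\del\xi^\alpha}(\zeta).
\end{equation}
Hence $\cR_N(Z)^\perp$ consists of the series all of whose homogeneous
components lie in $I^{(N)}(Z)$. This is the usual description of the inverse
system of a symbolic power \cite{EI}.

\begin{lemma}
\label{lemma:growth}
Let $d=\deg g$. For every $k\in\NN$,
\[
\dim_\CC(\cP_g\cap R_{\leq dk})\geq\sum_{j=0}^k\dim_\CC(S/I_g)_j .
\]
\end{lemma}

\begin{proof}
Take $c$ as in Lemma~\ref{lemma:level}. For $j\leq k$, choose a complement
$U_j$ of $(I_g)_j$ in $S_j$, and let $U=U_0\oplus\dots\oplus U_k$. By
\eqref{eqn:derivatives}, the rule $q\mapsto q(\del)(g-c)^k$ defines a linear
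map from $U$ to $\cP_g\cap R_{\leq dk}$. Let $q\in U$ be nonzero, of degree
$m$. By \eqref{eqn:chain},
\[
q(\del)(g-c)^k\equiv\frac{k!}{(k-m)!}\;q_m(\nabla g)\,(g-c)^{k-m}
\mod (g-c)^{k-m+1}.
\]
As $q_m\notin I_g$, the polynomial $q_m(\nabla g)$ is not divisible by $g-c$.
So the map is injective.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:span}
Let $g\in R$ be nonconstant, let $r=\dim Z_g$, and let $N=\lceil r/2\rceil$.
Then
\[
\cR_1(Z_g)\ \subseteq\ \cP_g\ \subseteq\ \cR_N(Z_g).
\]
\end{theorem}

\begin{proof}
Let $J=\cP_g^\perp$. By \eqref{eqn:derivatives} it is an ideal of
$\widehat S$, and it is proper because $1\in\cP_g$. By
Theorem~\ref{thm:annihilator}, every form in $I^{(N)}(Z_g)$ belongs to $J$.
Only finitely many components of a series act nontrivially on a given
polynomial, so $\cR_N(Z_g)^\perp\subseteq J$. This is the second inclusion.

For the first, let $P=\cR_1(Z_g)^\perp$. This is the ideal of series whose
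components all lie in $I_g$, that is, $P=I_g\widehat S$. We must show that
$J\subseteq P$. The associated graded ring of $\widehat S/P$ is the domain
$S/I_g$. Hence $P$ is prime and $\widehat S/P$ has Krull dimension $r$.

Suppose that $J\not\subseteq P$. Then $\widehat S/(J+P)$ has Krull dimension at
most $r-1$. We have already seen that $I_g^N\subseteq J$, so $J$ and $J+P$ have
the same radical. Thus $\widehat S/J$ also has Krull dimension at most $r-1$.
By the Hilbert--Samuel theorem and \eqref{eqn:hilbert},
\[
\dim_\CC(\cP_g\cap R_{\leq j})=O(j^{r-1})\qquad(j\to\infty).
\]
But the lower bound in Lemma~\ref{lemma:growth} is a polynomial of degree $r$
in $k$ for large $k$. This is a contradiction.
\end{proof}

The exponent in Theorem~\ref{thm:annihilator} is bounded in terms of $n$ alone,
and this lets us treat infinitely many polynomials at once.

\begin{corollary}
\label{coro:family}
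Let $\cG$ be a nonempty set of nonconstant real polynomials on $\RR^n$, and let
$K\subseteq\RR^n$ be a compact set with nonempty interior. The following are
equivalent.
\begin{enumerate}
\item The polynomials $g(x-b)^k$, with $g\in\cG$, $b\in\RR^n$ and $k\in\NN$,
span all polynomials.
\item The functions $\phi(g(x-b))$, with $g\in\cG$, $b\in\RR^n$ and
$\phi\in C(\RR)$, span a dense subspace of $C(\RR^n)$.
\item The restrictions of these functions to $K$ span a dense subspace of
$C(K)$.
\item No nonzero $q\in S$ satisfies $q(\del)g^k=0$ for all $g\in\cG$ and
$k\in\NN$.
\item No nonzero form $q\in S$ satisfies $q(\nabla g)=0$ for all $g\in\cG$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the Weierstrass
theorem.

Suppose that (4) fails for some $q$. Take a nonzero test function $\eta$
supported in the interior of $K$, and let $w=q(-\del)\eta$. Taking Fourier
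transforms shows that $w\neq0$. Integration by parts gives
$\int w(x)\,g(x-b)^k\,dx=0$ for all $g\in\cG$, $b$ and $k$. By the Weierstrass
theorem in one variable, $w$ is orthogonal to every $\phi(g(x-b))$. So (3)
fails, and we have proved $(3)\Rightarrow(4)$.

If (5) fails for a form $q$, then $q^{\lceil n/2\rceil}$ lies in
$I^{(\lceil n/2\rceil)}(Z_g)$ for every $g\in\cG$. By
Theorem~\ref{thm:annihilator}, condition (4) fails. Thus $(4)\Rightarrow(5)$.

Finally, assume (5). By Theorem~\ref{thm:span}, the span in (1) contains
$(\nabla g(a)\cdot x)^j$ for all $g\in\cG$, $a\in\CC^n$ and $j\in\NN$. Fix $j$.
By \eqref{eqn:ridge}, a form of degree $j$ that is orthogonal to all of these
powers vanishes at every $\nabla g(a)$, and is therefore zero. So these powers
span the forms of degree $j$, and (1) holds.
\end{proof}

\begin{corollary}
\label{coro:single}
For a nonconstant real polynomial $g$ on $\RR^n$, the following are equivalent.
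\begin{enumerate}
\item $\cP_g$ contains every polynomial.
\item $\cP_g$ is dense in $C(\RR^n)$.
\item The partial derivatives of $g$ satisfy no nonzero homogeneous polynomial
relation.
\item $\det B_g$ is not identically zero.
\end{enumerate}
If $g$ is a form of degree at least two, these conditions hold if and only if
$\det\Hess g$ is not identically zero.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{coro:family} with $\cG=\{g\}$, and use
Proposition~\ref{prop:bordered}.
\end{proof}

\begin{remark}
Corollary~\ref{coro:family} also covers superpositions with several inner
polynomials. Take for $\cG$ the nonconstant elements of $\RR[g_1,\dots,g_m]$.
We find that the functions $\phi(g_1(x-b),\dots,g_m(x-b))$, with
$\phi\in C(\RR^m)$, span a dense subspace of $C(\RR^n)$ exactly when the
vectors $\sum_it_i\nabla g_i(a)$ are Zariski dense in $\CC^n$.
\end{remark}

\begin{remark}
The two bounds in Theorem~\ref{thm:span} coincide when $r\leq2$ and when
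$r=n$. We do not know whether $\cP_g=\cR_1(Z_g)$ for every $g$, or
equivalently, whether one may always take $N=1$ in
Theorem~\ref{thm:annihilator}. The spanning and density criteria above do not
depend on this question.
\end{remark}

\end{document}
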